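\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\Q}{\mathbb Q}

\newtheorem{X}{X}[section]
\newtheorem{cor}[X]{Corollary}
\newtheorem{lem}[X]{Lemma}
\newtheorem{thm}[X]{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[X]{Definition}

\begin{document}

\title{On the least degree of a prime ideal race biased by higher roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. Hayani constructed Galois extensions of number fields in which Chebyshev's bias is governed by the number of $2p$-th roots. He proved that their least degree $n_p$ satisfies $8p^2\le n_p\le 8p(p-1)\rad(p-1)$, with $n_3=96$ and $n_5=320$. We give a short proof of this theorem. The extensions come from a disjoint union of regular actions, and the three lower bounds come from one inequality, obtained by counting involutions in a quotient of a centralizer. We need neither Wall's classification nor a study of groups of particular orders. The same inequality gives $n_p=16p(p-1)$ for every Fermat prime $p$.
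\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Background and main results}
Chebyshev noticed in 1853 that the residue class $3$ modulo $4$ tends to lead the class $1$ in the count of primes. Rubinstein and Sarnak~\cite{RS} measured such biases by a logarithmic density and, under standard hypotheses on the zeros of $L$-functions, traced them to the numbers of square roots of the competing classes. Ng~\cite{Ng} carried this theory over to Frobenius classes in Galois extensions of number fields, where zeros at $s=1/2$ also matter. Unconditional biases in that setting were found by Fiorilli and Jouve~\cite{FJ} and by Hayani~\cite{Hay1}.

Recently, Hayani~\cite{Hay} exhibited races that are decided by $2p$-th roots, for any odd prime $p$, and he bounded the least degree in which they occur. Our purpose is to give a simpler proof of this result, which is the main theorem of~\cite{Hay}.

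We recall the definitions. Let $L/\Q$ be a finite Galois extension with group $G^+$, let $K$ be a subfield of $L$, and put $G=\Gal(L/K)$. For $\ell\ge1$ and $g\in G$, write $f_\ell(g)=g^\ell$ and $r_\ell(g)=\#\{h\in G\colon h^\ell=g\}$. The race between two conjugacy classes $C_1,C_2$ of $G$ is encoded by the class function
\[ t_{C_1,C_2}=\frac{|G|}{|C_1|}\mathbf 1_{C_1}-\frac{|G|}{|C_2|}\mathbf 1_{C_2},\qquad\text{for which}\qquad \langle t_{C_1,C_2},r_\ell\rangle_G=r_\ell(C_1)-r_\ell(C_2)\, .\]

\begin{defi}[\cite{Hay}]
For a class function $t$ on $G$, let $\iota(t)$ be the least squarefree $\ell\ge 1$ with $\Ind_G^{G^+}(t\circ f_\ell)\ne0$, and let $\gamma(t)$ be the least squarefree $\ell\ge1$ with $\langle t,r_\ell\rangle_G\ne0$; each is $\infty$ if no such $\ell$ exists. For an odd prime $p$, we write $L/K\in\mathcal E_p$ if $G^+$ has no irreducible symplectic representation and $G$ has conjugacy classes $C_1,C_2$ with
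\begin{equation}\label{Ep}
\iota(t_{C_1,C_2})=p,\qquad \gamma(t_{C_1,C_2})=2p,\qquad r_{2p}(C_1)<r_{2p}(C_2)\, .
\end{equation}
The least degree $[L:K]$ of an extension in $\mathcal E_p$ is denoted by $n_p$.
\end{defi}

The last condition in~\eqref{Ep} is the sign condition of~\cite{Hay}, since $\mu(2p)=1$; it only fixes the numbering of the two classes. Under the Riemann Hypothesis for Artin $L$-functions, Artin's conjecture, and a hypothesis of linear independence and central non-vanishing, such a race is biased although the lead changes infinitely often~\cite[\S 1.1]{Hay}. We do not use or revisit the analytic results of~\cite{Hay}. The theorem itself is unconditional. In its statement, $Q_{4n}$ is the generalized quaternion group of order $4n$, $Z_m$ is the cyclic group of order $m$, and
\[ G_p:=Q_{4p}\times Q_{4(p-1)}\times Z_{\rad(p-1)/2}\, .\]

\begin{thm}[{Hayani~\cite[Theorem 1.5]{Hay}}]\label{main}
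Let $p$ be an odd prime. For every prime $q\equiv1\pmod{2p(p-1)}$, there is an extension $L/K\in\mathcal E_p$ with $\Gal(L/\Q)\cong\mathfrak S_{q^4}$ and $\Gal(L/K)\cong G_p$. Furthermore,
\[ 8p^2\le n_p\le 8p(p-1)\rad(p-1),\qquad n_3=96,\qquad n_5=320\, .\]
\end{thm}

We obtain Theorem~\ref{main} from two sharper statements. The first allows much smaller symmetric groups.

\begin{thm}\label{construction}
Let $p$ be an odd prime. For every integer $N\ge 9p(p-1)$, there is an extension $L/K\in\mathcal E_p$ with $\Gal(L/\Q)\cong\mathfrak S_N$ and $\Gal(L/K)\cong G_p$.
\end{thm}

The second concerns abstract groups, and contains both Theorems~4.1 and~4.2 of~\cite{Hay}.

\begin{thm}\label{lowerbound}
Let $p$ be an odd prime, and let $\rho$ be the power of $2$ with $p<\rho<2p$. Suppose that a finite group $G$ has elements $x,y$ of the same order such that
\begin{equation}\label{hyp}
r_2(x)=r_2(y),\qquad r_p(x)=r_p(y),\qquad r_{2p}(x)<r_{2p}(y)\, .
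\end{equation}
Then $|G|\ge 8p\rho$.
\end{thm}

When $p-1$ is a power of $2$, this bound is the order of $G_p$. The values of $n_3$ and $n_5$ are thus cases of the following formula, which was predicted in~\cite[\S 5]{Hay}.

\begin{cor}\label{fermat}
If $p$ is a Fermat prime, then $n_p=16p(p-1)$.
\end{cor}

\subsection{Relation to earlier work and structure of the paper}
In \S~\ref{sec:construction}, we prove Theorem~\ref{construction}. The group $G_p$, the two competing elements and their root counts are due to Hayani~\cite[Proposition 3.11]{Hay}. He embeds $G_p$ in ${\rm GL}(4,\mathbb F_q)$ and compares eigenvalues. We let the factors act on disjoint sets, as Fiorilli and Jouve did for two cyclic groups~\cite[\S 2]{FJ}. With regular actions, cycle types can be read from orders of elements.

In \S~\ref{sec:lower}, we prove Theorem~\ref{lowerbound} and deduce Theorem~\ref{main} and Corollary~\ref{fermat}. The proof of $n_p\ge 8p^2$ in~\cite{Hay} goes through the Schur--Zassenhaus theorem and Wall's classification of groups with many involutions~\cite{Wall}. The value of $n_5$ then requires an appendix on groups of order $240$ and $270$. We keep several elementary ideas from~\cite{Hay}, and we prove all that we use: the invariance of $r_\ell$ on rational classes (Lemma~3.5 there), the counting of commuting roots modulo $p$ (Lemmas~4.3 and~4.4), a Sylow argument (Lemma~4.7), the passage to a quotient with many involutions (\S 4.5), and the grouping of square roots in fours (Lemma~4.20).

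Three changes shorten the argument. First, we work in the centralizer of one well-chosen $p$-th root of $y$, which settles at once all cases where the index of this centralizer times the order of $y$ is at least $8$. Second, when $x$ and $y$ are involutions, we let a square root of $x$ act on the square roots of $y$. The resulting congruence modulo $4$ takes the place of Wall's classification. Third, we round the order of the quotient up to a power of $2$, using an inequality that goes back to Edmonds~\cite{Ed}. This removes any separate treatment of $p=3$ and $p=5$. The only theorems quoted in the proof of Theorem~\ref{lowerbound} are those of Sylow and the Frobenius--Schur count of involutions.

\subsection*{Notation and conventions}
All groups are finite.
\begin{itemize}
\item $\Ord(g)$ is the order of $g$, and $\mathcal C_G(\,\cdot\,)$ denotes a centralizer in $G$. An involution is an element of order exactly $2$, and a four-group is a group isomorphic to $Z_2\times Z_2$.
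\item $\rad(n)$ is the product of the primes dividing $n$.
\item For $n\ge2$, we have $Q_{4n}=\langle a,b\mid a^{2n}=1,\ b^2=a^n,\ bab^{-1}=a^{-1}\rangle$. Its only involution is $-1:=a^n$, and each of the $2n$ elements outside $\langle a\rangle$ has square $-1$.
\item If $f$ is a class function on $G\subset G^+$, and $D$ is the conjugacy class of $z$ in $G^+$, then the definition of induction reads
\begin{equation}\label{induction}
\bigl(\Ind_G^{G^+}f\bigr)(z)=\frac{|\mathcal C_{G^+}(z)|}{|G|}\sum_{g\in G\cap D}f(g)\, .
\end{equation}
\end{itemize}

\section{An explicit construction}\label{sec:construction}

\subsection{Roots in $G_p$}
Put $m=\rad(p-1)/2$, an odd integer less than $p$, and let $c$ generate $Z_m$. We consider the central elements
\[ x=(-1,1,c)\qquad\text{and}\qquad y=(1,-1,c)\]
of $G_p$. The \emph{type} of $(g_1,g_2,g_3)\in G_p$ is the pair $(\Ord(g_1),\Ord(g_2))$.

\begin{lem}\label{table}
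Let $d$ divide $2p$. The third coordinate of every $d$-th root of $x$ or $y$ has order $m$. The types of these roots are as follows, with multiplicities in brackets.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
d&\text{roots of }x&\text{roots of }y\\ \hline
1&(2,1)\ [1]&(1,2)\ [1]\\
2&(4,1)\ [2p],\quad (4,2)\ [2p]&(1,4)\ [2p],\quad (2,4)\ [2p]\\
p&(2,1)\ [1],\quad (2p,1)\ [p-1]&(1,2)\ [1],\quad (p,2)\ [p-1]\\
2p&(4,1)\ [2p],\quad (4,2)\ [2p]&(\ast,4)\ [4p^2\text{ in all}]
\end{array}
\]
\end{lem}
\begin{proof}
As $\gcd(d,m)=1$, the element $c$ has a unique $d$-th root, which generates $Z_m$. The group $Q_{4p}$ consists of a cyclic subgroup of order $2p$ and of $2p$ elements of order $4$, whose squares and $2p$-th powers are $-1$. The group $Q_{4(p-1)}$ also has $2p$ elements of order $4$: there are $2(p-1)$ outside $\langle a\rangle$, and two inside since $p-1$ is even. Its order is prime to $p$, so in this group $g^p=\pm1$ is equivalent to $g=\pm1$, and $g^{2p}=\pm1$ is equivalent to $g^2=\pm1$, with matching signs. The table follows coordinate by coordinate.
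\end{proof}

\subsection{Proof of Theorem~\ref{construction}}
Take the disjoint union of $p-1$ copies of $Q_{4p}$, of $p$ copies of $Q_{4(p-1)}$, and of one copy of $Z_m$. Let $G_p$ act on each copy by left multiplication through the corresponding coordinate. This is a faithful action on $8p(p-1)+m\le N$ points. Adding fixed points, we regard $G_p$ as a subgroup of $\mathfrak S_N$.

The element $(g_1,g_2,g_3)$ permutes $4p(p-1)$ points in cycles of length $\Ord(g_1)$, another $4p(p-1)$ points in cycles of length $\Ord(g_2)$, and $m$ points in cycles of length $\Ord(g_3)$. Its cycle type therefore depends only on $\Ord(g_3)$ and on the \emph{unordered} pair formed by $\Ord(g_1)$ and $\Ord(g_2)$.

Let $t=t_{\{x\},\{y\}}$. By~\eqref{induction}, the function $\Ind_{G_p}^{\mathfrak S_N}(t\circ f_\ell)$ vanishes if and only if each cycle type occurs equally often among the $\ell$-th roots of $x$ and those of $y$ in $G_p$. By Lemma~\ref{table}, this holds for $\ell=1$ and $\ell=2$. It fails for $\ell=p$, because some $p$-th root of $x$ has a cycle of length $2p$ and no $p$-th root of $y$ has one. The lemma also gives $r_d(x)=r_d(y)$ for $d\in\{1,2,p\}$, and $r_{2p}(x)=4p<4p^2=r_{2p}(y)$.

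Now let $\ell$ be any squarefree integer. If $\gcd(\ell,m)>1$, then $c$ has no $\ell$-th root, so neither $x$ nor $y$ has one. Otherwise $\ell=d\ell'$, where $d=\gcd(\ell,2p)$ and $\ell'$ is prime to $|G_p|$. The map $g\mapsto g^{\ell'}$ is then a bijection of $G_p$ that preserves cycle types and sends the $\ell$-th roots of any element onto its $d$-th roots. Since $d\le\ell$, the preceding paragraph yields $\iota(t)=p$ and $\gamma(t)=2p$.

Finally, $\mathfrak S_N$ is the Galois group of an extension $L/\Q$ by Hilbert's theorem. Its irreducible representations are all realizable over $\Q$, so none is symplectic. If $K$ is the fixed field of $G_p$, then $L/K\in\mathcal E_p$. \qed

\section{A lower bound for the order of the group}\label{sec:lower}
Throughout this section, $p$ is an odd prime and $G$ is a finite group.

\subsection{Counting roots}
For $g\in G$, let $k(g)$ be the number of cyclic subgroups of $G$ of order $2\Ord(g)$ that contain $g$.

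\begin{lem}\label{roots}
Let $g,g'\in G$.
\begin{enumerate}
\item If $\langle g\rangle$ and $\langle g'\rangle$ are conjugate, then $r_\ell(g)=r_\ell(g')$ for all $\ell\ge1$.
\item We have $r_2(g)=2k(g)$ if $\Ord(g)$ is even, and $r_2(g)=k(g)+1$ if $\Ord(g)$ is odd.
\item We have $r_2(g)=\#\{s\in\mathcal C_G(g)\colon s^2=g^p\}\equiv r_2(g^p)\pmod p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The element $g'$ is conjugate to $g^e$ for some $e$ prime to $\Ord(g)$, and we may choose $e$ prime to $|G|$. Conjugations and the map $h\mapsto h^e$ are bijections of $G$ that commute with $f_\ell$.

(2) A square root of $g$ has order $\Ord(g)$ or $2\Ord(g)$. Those of the first kind lie in $\langle g\rangle$; there are none if $\Ord(g)$ is even, and there is one if it is odd. Those of the second kind generate the subgroups counted by $k(g)$. Each such subgroup has two generators with square $g$ if $\Ord(g)$ is even, and one if it is odd.

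(3) Square roots of $g$ lie in $\mathcal C_G(g)$, and multiplication by $g^{(p-1)/2}$ maps them bijectively onto the square roots of $g^p$ in $\mathcal C_G(g)$. The latter are the fixed points of $\langle g\rangle$ acting by conjugation on all square roots of $g^p$. As $g^p$ acts trivially, the other orbits have size $p$.
\end{proof}

The next lemma selects the two $p$-th roots on which the proof rests.

\begin{lem}\label{choice}
Let $x,y\in G$ have order $n$ and satisfy~\eqref{hyp}. There are elements $v,w\in G$ of order $pn$ such that $v^p=x$, $w^p=y$, and $k(w)-k(v)$ is a positive multiple of $p$.
\end{lem}
\begin{proof}
Sorting the $2p$-th roots by their squares, we get
\[ \sum_{v^p=x}r_2(v)=r_{2p}(x)<r_{2p}(y)=\sum_{w^p=y}r_2(w)\, .\]
Both sums have $r_p(x)=r_p(y)$ terms. If $p\mid n$, all the indices have order $pn$. If $p\nmid n$, there is exactly one exception in each sum, a generator of $\langle x\rangle$ or of $\langle y\rangle$. By Lemma~\ref{roots}(1), these two exceptions contribute the same amount $r_2(x)=r_2(y)$, and we delete them. In both cases we find $v,w$ of order $pn$ with $r_2(v)<r_2(w)$. By Lemma~\ref{roots}(3), we have $r_2(v)\equiv r_2(x)=r_2(y)\equiv r_2(w)\pmod p$. Lemma~\ref{roots}(2) concludes the proof.
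\end{proof}

\subsection{Involutions and Sylow subgroups}
The following lemma is a consequence of Edmonds' inequality~\cite[Theorem 4.1]{Ed}, which states that $g^2=1$ has at most $2^{a-1}(m+1)$ solutions in a group of order $2^am$, with $m$ odd and $a\ge1$. We give a direct proof by a standard character estimate.

\begin{lem}\label{involutions}
Let $b\ge0$ be an integer. A group $\Gamma$ with at least $2^b$ involutions has order at least $2^{b+1}$.
\end{lem}
\begin{proof}
Let $e$ be the number of homomorphisms $\Gamma\to\{\pm1\}$; it is a power of $2$ dividing $|\Gamma|$. By the Frobenius--Schur formula~\cite[Corollary 4.6]{Is}, the number of solutions of $g^2=1$ is $\sum_\chi\varepsilon(\chi)\chi(1)$, where $\chi$ runs over the irreducible characters, $\varepsilon(\chi)=\pm1$ if $\chi$ is real, and $\varepsilon(\chi)=0$ otherwise. Since $\sum_\chi\chi(1)^2=|\Gamma|$, we obtain
\[ 2^b<e+\sum_{\chi(1)\ge2}\frac{\chi(1)^2}{2}\le e+\frac{|\Gamma|-e}{2}\, ,\]
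that is, $2^{b+1}-|\Gamma|<e$. If we had $|\Gamma|<2^{b+1}$, then $2^{b+1}-|\Gamma|$ would be a positive multiple of $e$, which is impossible.
\end{proof}

The second lemma isolates the argument of~\cite[Lemma 4.7]{Hay}.

\begin{lem}\label{sylow}
Let $\ell$ be a prime, and let $X,Y$ be non-conjugate cyclic $\ell$-subgroups of $G$ of the same order. Then $\ell^2$ divides $|G|$. If $X$ and $Y$ have index $\ell$ in cyclic subgroups $X'$ and $Y'$ of $G$, then $\ell^4$ divides $|G|$.
\end{lem}
\begin{proof}
The subgroup $X$ is neither trivial nor a Sylow subgroup, which proves the first claim. For the second, we conjugate $X'$ and $Y'$ separately into one Sylow $\ell$-subgroup $S$. We still have $X\ne Y$, so $X\not\subset Y'$. The subgroups of $X'$ form a chain, hence $X'\cap Y'$ is a proper subgroup of $X$. Thus $|S|\ge|X'Y'|=(X':X'\cap Y')\,|Y'|\ge\ell^2\cdot\ell^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{lowerbound}}
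Let $n=\Ord(x)=\Ord(y)$. By Lemma~\ref{roots}(1), the subgroups $\langle x\rangle$ and $\langle y\rangle$ are not conjugate; in particular $n\ge2$. Choose $v$ and $w$ by Lemma~\ref{choice}, and put
\[ M=\mathcal C_G(w),\qquad j=(G:M),\qquad\text{so that}\qquad |G|=jpn\,\bigl|M/\langle w\rangle\bigr|\, .\]

\medskip
\noindent\emph{Step 1: the basic estimate.}
The $k(w)$ cyclic subgroups of order $2pn$ containing $w$ lie in $M$, and they give distinct subgroups of order $2$ in $M/\langle w\rangle$. We have $k(w)\ge p>\rho/2$. Lemma~\ref{involutions} therefore gives
\begin{equation}\label{basic}
|G|\ge jn\cdot p\rho,\qquad\text{and}\qquad |G|\ge 2jn\cdot p\rho\quad\text{if }k(w)\ge2p\, .
\end{equation}
From now on, we may assume that $jn\le7$.

\medskip
\noindent\emph{Step 2: the case where $p^2$ divides $|G|$.}
There is a prime $\ell$ for which the Sylow $\ell$-subgroups $X$ of $\langle x\rangle$ and $Y$ of $\langle y\rangle$ are not conjugate. This is clear if $n$ is a prime power. Otherwise $n=6$ and $j=1$, so $y=w^p$ is central, and any $\ell$ with $X\ne Y$ will do.

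Each of $x,y$ lies in a cyclic subgroup of order $pn$. Each also lies in one of order $2n$, because $k(w)\ge1$ implies $k(y)\ge1$, and $k(x)=k(y)$ by Lemma~\ref{roots}(2). Hence $|G|$ is even, and the second part of Lemma~\ref{sylow} applies if $\ell\in\{2,p\}$. By that lemma, $|G|$ is divisible by $16p^2$ if $\ell=2$, by $2p^4$ if $\ell=p$, and by $2\ell^2p^2$ otherwise. In every case $|G|\ge16p^2>8p\rho$.

\medskip
\noindent\emph{Step 3: the case where $p^2$ does not divide $|G|$.}
Here $p\nmid n$, since $w$ has order $pn$. Thus $\langle w\rangle=P\times\langle y\rangle$, where $P$ is a Sylow $p$-subgroup of $G$. Replacing the pair $(x,v)$ by a conjugate, we may assume that $\langle v\rangle=P\times\langle x\rangle$. Let $H=\mathcal C_G(P)$, which contains $x$, $y$ and $M$. For $g\in\{x,y\}$, let $R(g)$ be the set of square roots of $g$ in $H$. An element commutes with its square roots, so Lemma~\ref{roots}(3) gives
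\begin{equation}\label{local}
|R(x)|=r_2(v)<r_2(w)=|R(y)|\le r_2(y)=r_2(x)\, .
\end{equation}
Consequently $x$ has a square root $u$ outside $H$. From $M\subset H\ne G$ and $jn\le7$, we deduce that $j,n\in\{2,3\}$ and that $M=H$. In particular, $y$ is central in $H$. The number of Sylow $p$-subgroups of $G$ is $1$ modulo $p$ and at most $(G:H)\le3$, so $P$ and $H$ are normal in $G$.

Since $jn\ge4$, it suffices by~\eqref{basic} to show that $k(w)\ge2p$. As $k(w)-k(v)$ is a positive multiple of $p$ and $p\nmid n$, we only need to prove that
\begin{equation}\label{claim}
n\mid k(w)-k(v)\, .
\end{equation}

Suppose that $n=3$. For $g\in\{x,y\}$, the map $s\mapsto sg$ is a bijection from $R(g)$ onto $\{z\in\mathcal C_H(g)\colon z^2=1\}$. Therefore $k(w)-k(v)=|R(y)|-|R(x)|$ is the number of involutions of $H$ that do not commute with $x$. Conjugation by $\langle x\rangle$ splits them into orbits of size $3$, which proves~\eqref{claim}.

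Suppose that $n=2$. Then $k(w)-k(v)=(|R(y)|-|R(x)|)/2$, and we show that $4$ divides both $|R(x)|$ and $|R(y)|$. If $V\subset H$ is a four-group, the elements of $R(g)$ that centralize $V$ form a union of cosets of $V$, so their number is a multiple of $4$. Every element of $R(x)$ centralizes the four-group $\langle x,y\rangle$; hence $4$ divides $|R(x)|$. For $R(y)$, there are two possibilities.
\begin{itemize}
\item If $uyu^{-1}\ne y$, then $\langle y,uyu^{-1}\rangle$ is a four-group in the center of $H$, and every element of $R(y)$ centralizes it.
\item If $uyu^{-1}=y$, then the cyclic group $\langle u\rangle$ of order $4$ acts on $R(y)$ by conjugation. The elements that do not commute with $u^2=x$ form orbits of size $4$. The remaining elements are those that centralize $\langle x,y\rangle$.
\end{itemize}
In both cases $4$ divides $|R(y)|$. This proves~\eqref{claim} and the theorem. \qed

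\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{fermat}}
A prime $q\equiv1\pmod{2p(p-1)}$ satisfies $q^4>5q>9p(p-1)$. Theorem~\ref{construction} with $N=q^4$ gives the required extension, and hence $n_p\le|G_p|=8p(p-1)\rad(p-1)$.

Conversely, let $L/K\in\mathcal E_p$, let $C_1,C_2$ satisfy~\eqref{Ep}, and take $x\in C_1$ and $y\in C_2$. Since $\iota(t_{C_1,C_2})>1$, the function $\Ind_G^{G^+}t_{C_1,C_2}$ vanishes at $x$. By~\eqref{induction}, this forces $y$ to be conjugate to $x$ in $G^+$, so $x$ and $y$ have the same order. The other two conditions in~\eqref{Ep} imply~\eqref{hyp}. Theorem~\ref{lowerbound} now gives $n_p\ge8p\rho>8p^2$.

If $p$ is a Fermat prime, then $\rho=2(p-1)$ and $\rad(p-1)=2$, so both bounds equal $16p(p-1)$. In particular, $n_3=96$ and $n_5=320$. \qed

\section{Concluding remarks and open questions}
Question~1 of~\cite{Hay} proposes an exact formula for $n_p$. Corollary~\ref{fermat} confirms it for Fermat primes; for instance, $n_{17}=4352$. For other primes our bounds do not meet, the first case being $448\le n_7\le2016$. Theorem~\ref{lowerbound} uses the equality $r_\ell(x)=r_\ell(y)$ only for $\ell=2$ and $\ell=p$, whereas the definition of $\mathcal E_p$ supplies it for all squarefree $\ell<2p$. The group $Q_{4p}\times Q_{4(p-1)}$ satisfies~\eqref{hyp} for every odd prime $p$, by the counts of Lemma~\ref{table}. Any lower bound for $n_p$ beyond $16p(p-1)$ must therefore use more than~\eqref{hyp}.

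\medskip
\noindent\textbf{Question.} \emph{Do the hypotheses of Theorem~\ref{lowerbound} imply that $|G|\ge16p(p-1)$ for every odd prime $p$?}

\end{document}
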